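# The Albenque–Fusy–Poulalhon bijections via shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albenque, Fusy and Poulalhon used minimal orientations to put symmetric simple quadrangulations and triangulations in bijection with edge-marked ones. We prove this theorem using only shortest paths in a finite graph. The proof treats both cases at once, constructs the inverse, and allows inner faces of other degrees. We check that the bijection is exactly theirs, and deduce Tutte's formulas without solving a differential equation.

## 1. Statement and background

Plane maps are connected and are considered up to orientation-preserving homeomorphism. A *disc* is a plane map without loops or multiple edges whose outer face is bounded by a cycle. It is a *$d$-disc* if that cycle has length $d$. We fix

$$(d,k)=(3,3)\qquad\text{or}\qquad(d,k)=(4,2).$$

When $d=4$, all maps are assumed bipartite. This means that all inner faces have even degree, so it is preserved by the cutting and gluing below.

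A $d$-disc is *symmetric* if it is invariant under a rotation of order $k$ about an inner vertex, its *centre*. The centre is unique, since an automorphism is determined by its action on the outer cycle.

**Theorem 1.** *There is an explicit bijection $\Psi$ from symmetric $d$-discs to $d$-discs with a marked edge, which divides the number of inner faces of each degree by $k$. When all inner faces have degree $d$, it is the mapping $\Phi$ ($d=4$) or $\Phi_\triangle$ ($d=3$) of [1].*

This contains the main theorems of [1], Theorems 2.4 and 2.5. They state that $\Phi$ is a bijection from symmetric simple quadrangulations with $2n$ inner faces to edge-marked simple quadrangulations with $n$ inner faces, and that $\Phi_\triangle$ does the same for triangulations, with $3n$ in place of $2n$.

### Previous results

The proof in [1] rests on the theorems that a quadrangulation or triangulation is simple if and only if it has a $k$-orientation, and that there is then a unique minimal one [11, 12, 17]. The inverse mapping is left to the reader. Tutte's counting formulas [18] are then recovered through a second quotient, a decomposition along nested cycles, and a nonlinear differential equation. The equation for triangulations is obtained by computer algebra.

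The equality of cardinalities also follows from the recursive enumerations of Tutte [18] and Brown [10]. Tree bijections for Tutte's formulas are given in [4, 15, 16].

The other relevant method is the slice decomposition of Bouttier and Guitter [6, 7]. It decomposes annular maps by lifting them to the universal cover and cutting along infinite geodesics [7, §§7, 9.3]. Later accounts use Busemann functions [3, 9]. In the bipartite case, the correspondence in Proposition 4 below can be extracted from that theory; compare [8, Remark 2.4].

### What is new

- **A short finite proof.** Section 2 proves that $\Psi$ is a bijection without citing any theorem on maps. One shortest-path computation, Lemma 3, replaces both the orientation theory and the infinite cover. The proof never uses that the inner faces have degree $d$, which gives the more general statement.
- **A metric description of $\Phi$ and $\Phi_\triangle$.** Their cutting paths are simply leftmost geodesics (Section 3). Orientations appear only there, because the original definitions mention them.

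The gluing with offset two is from [1]. Slices and the recursion in Section 4 are adapted from [6, 7]. Correcting a flow by shortest-path potentials, as in Lemma 3, is a standard device for planar flows [14].

## 2. The bijection

A *dart* is an edge with a direction, and a *geodesic* is a shortest path. Given a base vertex, the *label* $|x|$ is the distance from $x$ to it. An *arrow* is a dart along which the label drops by one. The geodesics to the base vertex are exactly the paths of arrows that end there.

A path of arrows is *leftmost* if it always takes the first outgoing arrow clockwise after the edge by which it arrived. Equivalently, no arrow branches off to its left. A path starting on the outer cycle is regarded as arriving from the outer face.

### 2.1. Sectors

A *sector of height $h\ge1$* is a disc with clockwise boundary

$$v_0,\ v_1,\ \dots,\ v_h=w_{h+d-2},\ w_{h+d-3},\ \dots,\ w_1,\ w_0=v_0,$$

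in which the *short side* $v_h\cdots v_0$ is the only geodesic between its ends. The $w_j$ form the *long side*. For $d=4$ and $h=3$ the boundary is:

```
         v0 = w0
        /       \
      w1         v1
      |           |
      w2         v2
      |           |
      w3 -- w4 -- v3 = w5
```

When we walk from $v_h$ to $v_0$ along the short side, the sector is on our left. With $v_0$ as base vertex:

> **(S)** $|v_i|=i$, and for $i\ge1$ the only arrow leaving $v_i$ goes to $v_{i-1}$. Also $|w_j|=j$ for $j\le h+d-3$.

The first sentence restates the definition. It shows that the neighbour $w_{h+d-3}$ of $v_h$ has label at least $h$, and by parity at least $h+1$ if $d=4$. So $w_{h+d-3}\cdots w_0$ is a geodesic, which gives the second sentence.

We show that both sets in Theorem 1 are in bijection with sectors.

### 2.2. Symmetric discs

**Proposition 2.** *Take $k$ copies of a sector in cyclic order, and glue $v_0\cdots v_h$ in each copy to $w_0\cdots w_h$ in the next. This is a bijection from sectors to symmetric $d$-discs.*

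*Proof.* The glued map has an outer cycle of length $k(d-2)=d$. Labels agree along the seams, so they are the distances to the centre.

A double edge would consist of edges from two different copies, with both ends common to those copies. A geodesic has no chord, so the ends do not lie on a single seam. This forces $k=2$ and $d=4$, and the two edges are $v_iw_j$ and $w_iv_j$ with $i,j\ge1$. By parity $|i-j|=1$, so one of them gives an arrow forbidden by (S). Thus the glued map is a symmetric $d$-disc.

By (S), the seams are the leftmost geodesics to the centre from the outer vertices nearest to it. So the sector can be recovered.

Conversely, take any symmetric $d$-disc. The outer vertices nearest to the centre form one orbit of size $k$, by parity if $d=4$. Their leftmost geodesics to the centre are rotations of one another. A vertex common to two of them has the same position on both, so it is fixed by a nontrivial rotation and is the centre. The geodesics therefore cut the disc into $k$ isomorphic pieces. Being leftmost, each is the only geodesic between its ends in the piece on its left. So the pieces are sectors. ∎

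### 2.3. Discs with a marked edge

Take a $d$-disc with a marked inner edge, and open that edge into a face of degree two, the *hole*. Call the resulting map $M$, and let $H$ be the clockwise boundary of the hole. No other cycle of $M$ has length less than three.

We want labels on $M$ that drop by two on each turn around the hole, so we work with label differences. A *slope* is a function $\delta$ from darts to $\{-1,0,1\}$ that changes sign when a dart is reversed and satisfies:

- **(a)** The clockwise sum of $\delta$ is $-2$ around the hole and $0$ around every other inner face.
- **(b)** From every vertex, a path of *arrows*, now meaning darts with $\delta=-1$, leads to the hole.

Summing (a) over the faces inside a cycle gives:

- **(a′)** The clockwise sum along a cycle is $-2$ if it encloses the hole, and $0$ otherwise.

**Lemma 3.** *$M$ has exactly one slope. For this slope, $H$ is the only cycle of arrows, and exactly one clockwise outer dart is not an arrow.*

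*Proof.* Choose a simple dual path from the hole to the outer face. Let $\delta_0$ be $-2$ on the darts crossing it from left to right, $+2$ on their reverses, and $0$ elsewhere. Then $\delta_0$ satisfies (a).

Fix a vertex $o$ of the hole. By (a′), the antisymmetric functions satisfying (a) are exactly those of the form

$$\delta(e)=\delta_0(e)+f(y)-f(x)\quad\text{for each dart } e\text{ from }x\text{ to }y,\qquad f(o)=0 .$$

Give each dart the cost $1+\delta_0(e)$. A cycle of length $L$ costs at least $L-2\ge0$, and going back and forth along an edge costs $2$. So least-cost walks exist.

The condition $\delta\ge-1$ reads $f(x)\le\operatorname{cost}(e)+f(y)$, with equality exactly on arrows. It makes $f(x)$ a lower bound for the cost of every walk from $x$ to $o$. It also forces both darts of $H$ to be arrows, so (b) says that this bound is attained. Hence $\delta$ is a slope if and only if each $f(x)$ is the least cost of a walk from $x$ to $o$. This proves existence and uniqueness.

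A cycle of $L$ arrows has sum $-L$, so by (a′) it is $H$. The $d$ clockwise outer darts have sum $-2$. If $d=3$, their values must be $-1,-1,0$. If $d=4$, all costs are odd and $M$ is bipartite, so $\delta$ is odd and the values must be $-1,-1,-1,1$. ∎

Call the tail of the exceptional outer dart the *gate*.

To *zip* a sector of height $h\ge2$, glue $v_2\cdots v_h$ to $w_0\cdots w_{h-2}$. The path $v_2v_1v_0$ now bounds a hole, which we collapse to a marked edge. To zip a sector of height $1$, just mark $v_0v_1$.

**Proposition 4.** *Zipping is a bijection from sectors to $d$-discs with a marked edge.*

*Proof.* In a simple map, an edge is the only geodesic between its ends. So sectors of height $1$ are exactly $d$-discs with a marked outer edge. It remains to match sectors of height $h\ge2$ with the opened maps $M$.

*The zipped map is a $d$-disc.* Its outer cycle is $w_{h+d-2}\cdots w_{h-2}$. Glued vertices $w_i$ and $v_{i+2}$ have labels differing by two, so no loop arises. Suppose two edges of the sector acquire the same ends.

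- If they already shared an end, it is a common neighbour of some $w_i$ and $v_{i+2}$. It has label $i+1$, so it is $v_{i+1}$ by (S). By (S) again, $w_i=v_i$. Thus $i=0$, and the two edges bound the hole.
- Otherwise they match $\{w_i,v_{i+2}\}$ with $\{w_j,v_{j+2}\}$ for some $i<j$. The labels rule out an edge $w_iv_{j+2}$. So the edges are $w_iw_j$ and $v_{i+2}v_{j+2}$, with $j=i+1$, and they are glued together.

*Zipping is injective.* Label differences agree on glued edges, and they satisfy (a) and (b). So they form the unique slope of $M$. By (S), the gate is $v_h$, and the seam $v_h\cdots v_2$ is the leftmost path of arrows from the gate to the hole. Thus $M$ determines the seam, and cutting along it recovers the sector.

*Zipping is surjective.* Given $M$, follow the leftmost path of arrows $P$ from the gate, stopping at the first vertex of $H$. Since $H$ is the only cycle of arrows, $P$ repeats no vertex and does reach $H$. Moreover, $P\cup H$ meets the outer cycle only at the gate. Indeed, outer arrows lead from every other outer vertex back to the gate, so another meeting would give a cycle of arrows containing an outer edge.

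Cut $M$ along $P$ from the outer face to the hole. If $P$ has no edge, this just splits the gate. The cut opens the only double edge, so the result is a disc. Let $v_h\cdots v_0$ be the left copy of $P$ followed by $H$. The rest of the boundary has length $h+d-2$.

In this disc, $\delta$ sums to zero around every inner face. So all paths from $v_h$ to $v_0$ have the same sum, namely $-h$. Any such path of length at most $h$ therefore consists of $h$ arrows. Since $P$ is leftmost, the path begins with $v_h\cdots v_2$. Its last two arrows form a cycle in $M$, which must be $H$. Hence $v_h\cdots v_0$ is the only geodesic, and the disc is a sector. Zipping it undoes the cut. ∎

Define $\Psi$ by extracting the sector of Proposition 2 and zipping it. This proves the first assertion of Theorem 1.

## 3. Comparison with the original definition

From now on, all inner faces have degree $d$.

A *$k$-orientation* directs the inner edges so that inner vertices have outdegree $k$ and outer vertices have outdegree $0$. The definition in [1] starts from the unique $k$-orientation with no counterclockwise directed cycle [11, 12, 17]. By uniqueness, it is symmetric. Each outgoing edge at the centre is extended to a leftmost directed path. One cuts along these $k$ paths, keeps the piece to the right of one of them, $v_0\cdots v_h$, and zips it.

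We verify that these paths do cut out such a piece, and that it is a sector. Proposition 2 then shows that the mapping of [1] is $\Psi$. The tool is a standard edge count, used similarly in [1, 2].

Suppose a cycle of length $L$ has $V$ vertices strictly inside. By Euler's formula, it has $kV+(L-d)/(d-2)$ edges strictly inside. So exactly $(L-d)/(d-2)$ of those edges have their tail on the cycle. Call a vertex of the cycle *full* if it sends $k-1=2/(d-2)$ edges inside. Then

$$2\cdot\#\{\text{full vertices}\}\le L-d. \tag{1}$$

*The paths are simple and meet only at the centre.* Grow them simultaneously. By symmetry, two of them cannot reach the same new vertex at the same step. Suppose that at some first step they hit vertices already visited.

- If each hits itself, it closes a directed cycle, which must be clockwise. By the leftmost rule, all its vertices except possibly one are full.
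- Otherwise their final segments form a symmetric directed cycle around the centre, again clockwise. The paths enter it from inside, so by the leftmost rule all its vertices are full.

Both cases contradict (1). The paths therefore end at $k$ equally spaced outer vertices, and the piece has sides of lengths $h$ and $h+d-2$.

*The short side is the only geodesic.* Each of $v_1,\dots,v_{h-1}$ sends $k-1$ edges into the piece. Consider a detour of length $\ell$ in the piece, joining $v_i$ to $v_j$ with $i<j$ and otherwise avoiding the short side. Together with $v_i\cdots v_j$ it forms a cycle with at least $j-i-1$ full vertices. By (1),

$$\ell\ge j-i+d-2>j-i .$$

Every detour is thus strictly longer than the segment it replaces, so the piece is a sector. This completes the proof of Theorem 1. ∎

## 4. The enumerative consequences

This section is not needed for Theorem 1. It shows that sectors also give a direct route to the counting results for simple maps in [1].

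### 4.1. Counting sectors

Give weight $z$ to each inner face. Let $S_h$ be the series of sectors of height at most $h$, with $S_0=0$. We *pad* these sectors with a pendant path at $v_0$, shared by both sides, so that the sides have lengths exactly $h$ and $h+d-2$.

An *$(n,m)$-wedge* is a simple plane map whose outer contour consists of a left and a right geodesic of length $n$, from a *start* to an *apex*. The two sides may share vertices and edges. We require the last $n-m$ edges of the right side to be the only geodesic between their ends. Let $R_n$ be the series of $(n,1)$-wedges, with $R_0=0$.

For $m\ge2$, cut an $(n,m)$-wedge along the leftmost geodesic that begins with the first edge of its right side. This gives an $(n,1)$-wedge and an $(n-1,m-1)$-wedge. Any such pair can be glued back, because gluing along geodesics to the apex preserves labels and creates no double edge. So $(n,m)$-wedges have series $R_nR_{n-1}\cdots R_{n-m+1}$.

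**Lemma 5.** *For $h\ge0$,*

$$S_h=zR_hR_{h+1}\cdots R_{h+d-2},\qquad 
R_{h+1}=\begin{cases}1+S_h&(d=4),\\ 1+S_hS_{h+1}&(d=3).\end{cases}$$

*Proof.* The case $h=0$ is immediate, so let $h\ge1$.

Delete the edge $v_hv_{h-1}$ from a padded sector. Every remaining path from $v_h$ to the apex has length at least $h+d-2$, by uniqueness of the geodesic and, for $d=4$, parity. Both sides now have exactly that length, so we have an $(h+d-2,d-1)$-wedge.

Conversely, in such a wedge, join the start to the vertex $d-1$ steps along the right side. These vertices were not adjacent, and the new right side is the only geodesic. Once the left side meets it again, the two coincide. So we obtain a padded sector, which proves the first identity.

Now take an $(h+1,1)$-wedge whose right side begins $A,B,C$. If the left side passes through $B$, the wedge is a bare path, of weight $1$. Otherwise, regard $B$ as the start, so that the sides have lengths $h$ and $h+2$. For $d=4$ this is a padded sector, and by (S) every padded sector arises in this way.

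For $d=3$, delete $BC$. Since that edge bordered a triangle, $B$ now has label $h+1$. Cut along the leftmost geodesic from $B$, arriving from $A$. The left part is a padded sector counted by $S_{h+1}$, and the right part is an $(h+1,2)$-wedge. Conversely, glue any such pair and restore $BC$. Then $B$ has a unique geodesic, of length $h$, and $A$ keeps its label $h+1$, so we obtain an $(h+1,1)$-wedge. The total weight is $S_{h+1}\cdot zR_{h+1}R_h=S_{h+1}S_h$. ∎

As $h\to\infty$, $S_h$ tends coefficientwise to the series $S$ of all sectors, and $R_h$ tends to a series $R$. Lemma 5 gives

$$S=z(1+S)^3\quad(d=4),\qquad\qquad S=z(1+S^2)^2\quad(d=3). \tag{2}$$

### 4.2. Tutte's formulas

**Corollary 6** (Tutte [18]). *The numbers of rooted simple quadrangulations with $n$ inner faces and of rooted simple triangulations with $2m$ faces are, respectively,*

$$\frac{4\,(3n)!}{n!\,(2n+2)!}\qquad\text{and}\qquad\frac{2\,(4m-3)!}{m!\,(3m-1)!}.$$

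*Proof.* A root is a clockwise outer dart. An edge-marked $d$-disc has a canonical such dart, given by the marked edge if it is outer and by the gate otherwise. So it has $d$ distinct rootings. A map with $n$ inner faces has $d(n+1)/2$ edges. By Proposition 4, the number of rooted maps is therefore $\frac{2}{n+1}[z^n]S$. Lagrange inversion in (2) gives

$$[z^n]S=\frac1n\binom{3n}{n-1}\quad(d=4),\qquad [z^{2m-1}]S=\frac1{2m-1}\binom{4m-2}{m-1}\quad(d=3),$$

and the formulas follow. ∎

The differential equations of [1] follow as well. Let $q(x)$ count rooted simple quadrangulations by faces. With $x=z$ we have $q'=2S$, which integrates to $1+q=(1+3S+4S^2)/(1+S)^3$. Hence

$$x(2q'^2+3q'+2)=q'(1+q).$$

Let $t(x)$ count rooted simple triangulations by half the number of faces. With $x=z^2$ we have $R=1+xR^4$ and $t'=R^2$, which integrates to $1+t=(3R-2)/R^2$. Hence

$$3xt'^2+1=(1+t)\,t'.$$

### 4.3. Distance from the centre to the boundary

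The proof of Proposition 2 also works for every larger $k$, with outer length $k(d-2)$. The height of the sector is the distance from the centre to the boundary. So $S_h-S_{h-1}$ counts the $k$-symmetric simple dissections in which that distance is $h$, with weight $z$ per orbit of inner faces.

Lemma 5 gives, for $h\ge1$,

$$R_h=1+zR_{h-1}R_hR_{h+1}\quad(d=4),\qquad R_h=1+z^2R_{h-1}R_h^2R_{h+1}\quad(d=3).$$

Together with $R_0=0$, these equations determine all coefficients by induction on the power of $z$. Their solutions have the product form familiar from [5, 13]. Put $u_h=1-Y^h$, where $Y$ is the power series without constant term specified below. Then

$$\begin{aligned}
d=4:&\quad R_h=R\,\frac{u_hu_{h+3}}{u_{h+1}u_{h+2}}, &\quad R-1&=\frac{Y}{1+Y^2};\\[2pt]
d=3:&\quad R_h=R\,\frac{u_hu_{h+2}}{u_{h+1}^2}, &\quad R-1&=\frac{Y}{1+Y+Y^2}.
\end{aligned}$$

Indeed, substitution reduces either recurrence to

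$$u_hu_{h+d-1}-u_{h+1}u_{h+d-2}=(R-1)\,(u_{h-1}u_{h+d}-u_hu_{h+d-1}),$$

and both sides equal $-Y^h(1-Y)(1-Y^{d-2})$.

For $d=4$ this gives the formula of [1, §4.2]. For $d=3$ it gives

$$S_h=zR^2\,\frac{u_hu_{h+3}}{u_{h+1}u_{h+2}},$$

and the series of [1, §5.2] is $(S_h-S_{h-1})/z$, in the variable $y=z^2$. We do not revisit the formulas of [1] for general and irreducible dissections.
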